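\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Intermediate curvature and compact slicings]{Intermediate curvature and splitting via compact slicings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the splitting theorem of Chen and Hong. It says that, for $3\le n\le 7$ and $m^2-mn+m+n>0$, a complete $n$-manifold with nonnegative $m$-intermediate curvature and a proper map of nonzero degree to $M^{n-m}\times\TT^{m-1}\times\RR$ is isometrically covered by $E\times\RR^m$, where $E$ is closed with nonnegative Ricci curvature. We exclude a negative Ricci direction by one deformation of the metric and one chain of closed hypersurfaces, and then apply the classical Cheeger--Gromoll theorem. No noncompact minimizer, limit of hypersurfaces or spectral splitting theorem is needed. We also correct the global form of the conclusion and give a brief verification of the examples showing that the range of $(n,m)$ is sharp.
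\end{abstract}

\maketitle

\section{Introduction}

Positive curvature limits the number of circle factors that a manifold can have. A closed manifold $M^{n-1}\times\Sph^1$ has no metric of positive Ricci curvature, and $\TT^n$ has no metric of positive scalar curvature \cite{SY79,GL}. Brendle--Hirsch--Johne \cite{BHJ} interpolated between these facts by showing that $M^{n-m}\times\TT^m$ has no metric of positive $m$-intermediate curvature when $n\le7$. The corresponding rigidity theorem is due to Chu--Kwong--Lee \cite{CKL} for $n\le5$ and to Xu \cite{Xu} for $n=6$.

For open manifolds, the scalar curvature case was treated by Chodosh--Li \cite{CL} and J.~Zhu \cite{JZhu}. S.~Chen \cite{Chen} extended the obstruction of \cite{BHJ} to manifolds with arbitrary ends, under the condition $m^2-mn+m+n>0$. J.~Chen and Hong \cite{CH} then proved the matching splitting theorem and showed that this condition is sharp. We first recall the curvature involved.

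\begin{definition}
Let $e_1,\dots,e_n$ be an orthonormal basis of a tangent space of $(N^n,g)$. Put
\[
C_m(e_1,\dots,e_m)=\sum_{p=1}^m\sum_{q=p+1}^n\sec(e_p,e_q).
\]
We write $C_m\ge0$, and speak of \emph{nonnegative $m$-intermediate curvature}, if all these numbers are nonnegative.
\end{definition}

Throughout, $d=n-m$ and $R$ is the scalar curvature of $g$. For a $d$-plane $W$ with orthonormal basis $w_1,\dots,w_d$, let $\sigma(W)=\sum_{i\ne j}\sec(w_i,w_j)$. Then $2C_m(W^\perp)=R-\sigma(W)$, so $C_m\ge0$ means that
\begin{equation}\label{eq:Cm}
\sigma(W)\le R\qquad\text{for every $d$-plane }W.
\end{equation}
Since $m^2-mn+m+n=2m+d-md=2-(m-1)(d-2)$, Chen's condition reads
\begin{equation}\label{eq:range}
\frac1m+\frac2d>1 .
\end{equation}
For $3\le n\le7$, it holds exactly for the pairs $(n,m)$ in the following theorem, whose proof is our main purpose. The manifolds $N$ and $M$ are connected and oriented, and $M$ is closed.

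\begin{theorem}[cf.\ \cite{CH}]\label{thm:main}
Let $3\le n\le5$ and $1\le m\le n-1$, or let $6\le n\le7$ and $m\in\{1,n-2,n-1\}$. Suppose that $(N^n,g)$ is complete and noncompact with $C_m\ge0$, and that $f:N\to M^{n-m}\times\TT^{m-1}\times\RR$ is a smooth proper map of nonzero degree. Then $(N,g)$ is isometric to
\[
\big((E\times\RR^{m-1})/\Lambda\big)\times\RR ,
\]
where $E$ is a closed $(n-m)$-manifold with $\Ric_E\ge0$, and $\Lambda$ is a lattice acting on $\RR^{m-1}$ by translations and on $E$ by isometries. In particular, $N$ is isometrically covered by $E\times\RR^m$.
\end{theorem}

\begin{remark}\label{rem:twist}
The covering statement is the one announced in the abstract of \cite{CH}. The theorem in the body of \cite{CH} asserts a global Riemannian product $E\times\TT^{m-1}\times\RR$, which corresponds to a trivial action on $E$. Read literally, that assertion is false. Let $\ZZ$ act on $\Sph^2\times\RR$ by $(x,s)\mapsto(Ox,s+1)$, where $O$ is a rotation of infinite order, and let $N=((\Sph^2\times\RR)/\ZZ)\times\RR$. This manifold is diffeomorphic to $\Sph^2\times\Sph^1\times\RR$ and has $\sec\ge0$, hence $C_2\ge0$. Its parallel vector fields are the constant combinations of the two Euclidean directions, and no nonzero one has all its orbits closed. So $N$ has no Riemannian circle factor, and the action on $E$ must be allowed.
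\end{remark}

The second main result of \cite{CH} also has a short proof, which we include.

\begin{theorem}[cf.\ \cite{CH}]\label{thm:example}
If $(m-1)(n-m-2)\ge2$, in particular if $6\le n\le7$ and $2\le m\le n-3$, then $\Sph^{n-m}\times\TT^{m-1}\times\RR$ has a complete metric with $C_m\ge1$.
\end{theorem}

\subsection{Idea of proof}
The whole difficulty is to prove $\Ric\ge0$. If this fails, we enlarge the metric in a negative Ricci direction, setting $g_t=g+t\,\theta\otimes\theta$. This raises the scalar curvature by an amount of order $t$ in the spectral sense. We record the gain in a quadratic form $Q$, defined on submanifolds of any codimension, whose lower bounds pass to stable weighted hypersurfaces. We then construct closed slices
\[
\underbrace{N\supset\Sigma_1\supset\dots\supset\Sigma_{m-1}}_{\text{in the metric }g_t},
\qquad
\underbrace{\Sigma_{m-1}\supset\Sigma_m}_{\text{in the metric }g},
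\]
where $\Sigma_1$ is a $\mu$-bubble.

The metric $g_t$ need not have $C_m\ge0$. The key observation is that we can return to $g$ on $\Sigma_{m-1}$ at a cost of only $O(t^2)$. Indeed, the first variation of total scalar curvature is given by the Einstein tensor, and in dimension $d+1$ the Einstein tensor is controlled by \eqref{eq:Cm}. So $Q$ stays positive down to $\Sigma_m$, where the Gauss equation shows that it cannot be positive.

\subsection{Comparison with earlier proofs}
The proof in \cite{CH} builds a chain of noncompact weighted minimizers. It splits the lowest one by the sharp spectral splitting theorem \cite{APX,CMMR}. It then climbs back up the chain, at each level perturbing the weight, taking several limits of minimizers and sweeping out the slice by cylinders. It also relies on an algebraic lemma of \cite{Chen}. None of this is used here. Apart from textbook material, we need only the existence of compact minimizers in dimensions at most seven and the Cheeger--Gromoll theorem.

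Several ingredients are borrowed. Weighted slicing comes from Schoen--Yau \cite{SY79,SY17} and \cite{BHJ}. Starting it with a $\mu$-bubble of Gromov \cite{Gromov} follows \cite{CL,JZhu,Chen}, and writing it as a recursion of spectral inequalities follows \cite{CH}. Deforming along the Ricci tensor on an open manifold is Kazdan's method \cite{Kazdan}. Enlarging the metric in a negative Ricci direction, and then applying Cheeger--Gromoll and parallel one-forms, is the scheme of G.~Zhu's recent scalar curvature theorem \cite{GZhu}; he credits the deformation to J.~Zhu \cite{JZhu}. In \cite{CH}, Kazdan-type techniques were judged unlikely to reach intermediate curvature. What we add to make them do so is the form $Q$ and the return to the original metric in Proposition~\ref{prop:return}.

\medskip
Section~\ref{sec:reduction} proves the recursion for $Q$. Section~\ref{sec:splitting} proves Theorem~\ref{thm:main}, and Section~\ref{sec:examples} proves Theorem~\ref{thm:example}.

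\section{Reduction of a spectral inequality}\label{sec:reduction}

We use two standard existence results. Let $V$ be a compact connected oriented Riemannian manifold with $2\le\dim V\le7$, and let $\psi\in C^\infty(V)$.

\begin{itemize}
\item[(A)] If $V$ is closed, every nonzero integral homology class of codimension one is an integer combination of closed embedded oriented hypersurfaces that are stable critical points of $\int e^\psi$. This is the existence and regularity of area minimizers \cite{Federer,Simon}, applied to a conformal metric.

\item[(B)] Let $\partial V=\partial_+V\sqcup\partial_-V$ with both parts nonempty, and let $h\in C^\infty(\Int V)$ tend to $\pm\infty$ at $\partial_\pm V$. Let $\Omega_0$ be a smooth region that contains a neighborhood of $\partial_+V$ and misses a neighborhood of $\partial_-V$. Among sets $\Omega$ of finite perimeter with $\Omega\triangle\Omega_0\Subset\Int V$, the functional
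\[
\int_{\partial^*\Omega\cap\Int V}e^\psi-\int_V(\mathbf 1_\Omega-\mathbf 1_{\Omega_0})\,h\,e^\psi
\]
has a smooth minimizer \cite[Proposition 12]{CL}. Its boundary in $\Int V$ is a closed hypersurface homologous to that of $\Omega_0$.
\end{itemize}

Let $S$ be a component of a hypersurface from (A) or (B), with $h=0$ in case (A). Let $\nu$ be its unit normal (outward in case (B)), $A$ its second fundamental form, and $H=\Div_S\nu$. The first and second variations give
\begin{equation}\label{eq:stable}
H+\psi_\nu=h,\qquad
\int_S e^\psi\big(|\nabla^S\xi|^2-P\xi^2\big)\ge0\quad\text{for all }\xi\in C^\infty(S),
\end{equation}
where $P=|A|^2+\Ric_V(\nu,\nu)-\nabla^2\psi(\nu,\nu)+h_\nu$.

\begin{definition}
Let $\bar g$ be a metric on $N$ and let $0<a<1$. Let $\Sigma$ be either $N$ or a closed submanifold of $N$, and let $k$ be its codimension. Denote by $R_\Sigma$ its scalar curvature, by $B$ its vector-valued second fundamental form in $N$, and by $\vec H=\operatorname{tr}B$ its mean curvature vector. For $\phi\in C_c^\infty(\Sigma)$ put
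\begin{multline*}
Q_a^{\bar g}(\Sigma,\phi)=\int_\Sigma\Big[\Big(4-\frac{4a}{k+1}\Big)|\nabla\phi|^2\\
+\Big(R_\Sigma-R-a|B|^2-\frac{a}{k+1-a}|\vec H|^2\Big)\phi^2\Big]d\mu_{\bar g}.
\end{multline*}
Everything here is computed with $\bar g$, \emph{except $R$, which is always the scalar curvature of $g$}. We write $Q_a^{\bar g}(\Sigma)\ge F$ if $Q_a^{\bar g}(\Sigma,\phi)\ge\int_\Sigma F\phi^2\,d\mu_{\bar g}$ for all $\phi$.
\end{definition}

The recursion needs no assumption on the curvature.

\begin{theorem}\label{thm:recursion}
Suppose that $\Sigma$ is connected and $Q_a^{\bar g}(\Sigma)\ge F$, with $F$ smooth. Let $V=\Sigma$ if $\Sigma$ is closed, and let $V$ be a compact domain if $\Sigma=N$. Then there is $\psi\in C^\infty(V)$ such that every closed two-sided hypersurface $S\subset\Int V$ satisfying \eqref{eq:stable}, for $\bar g$, $\psi$ and some smooth function $h$, has
\[
Q_a^{\bar g}(S)\ge F+(1-a)h^2-2|\nabla h| .
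\]
\end{theorem}

\begin{proof}
Put
\[
j=k+1-a,\qquad \gamma=\frac{4j}{j+a},\qquad G=R+F+a|B|^2+\frac aj|\vec H|^2 .
\]
The hypothesis says that the operator $-\gamma\Delta_\Sigma+R_\Sigma-G$ is nonnegative. Let $u>0$ be its first eigenfunction; if $\Sigma=N$, take the first Dirichlet eigenfunction on a larger connected domain. Then $\psi=\frac\gamma2\log u$ satisfies
\[
R_\Sigma-2\Delta_\Sigma\psi\ge G+\Big(1+\frac aj\Big)|\nabla\psi|^2\qquad\text{on }V.
\]
Along $S$ we have $2\Ric_\Sigma(\nu,\nu)=R_\Sigma-R_S+H^2-|A|^2$ and $\nabla^2\psi(\nu,\nu)=\Delta_\Sigma\psi-\Delta_S\psi-H\psi_\nu$. Since $H+\psi_\nu=h$, it follows that
\begin{align*}
2P&=R_\Sigma-2\Delta_\Sigma\psi-R_S+|A|^2+H^2+2H\psi_\nu+2\Delta_S\psi+2h_\nu\\
&\ge G-R_S+|A|^2+h^2+\frac aj\psi_\nu^2-2|\nabla h|
+2\Delta_S\psi+\Big(1+\frac aj\Big)|\nabla^S\psi|^2 .
\end{align*}
Take $\xi=e^{-\psi/2}\phi$ in \eqref{eq:stable} and integrate $\Delta_S\psi$ by parts. With $w=\phi\nabla^S\psi$, we get
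\begin{align}
\int_S\Big(G-R_S&+|A|^2+h^2+\frac aj\psi_\nu^2-2|\nabla h|\Big)\phi^2\notag\\
&\le\int_S\Big[2|\nabla\phi|^2+2\langle\nabla\phi,w\rangle-\Big(\frac12+\frac aj\Big)|w|^2\Big]\notag\\
&\le\frac{4(j+a)}{j+2a}\int_S|\nabla\phi|^2
\le\frac{4(j+1)}{j+1+a}\int_S|\nabla\phi|^2 .\label{eq:descent}
\end{align}
The last constant is the gradient coefficient of $Q_a^{\bar g}(S,\cdot)$.

The second fundamental form of $S$ in $N$ is $B_S=B|_{TS}-A\nu$. Hence
\begin{align*}
|B_S|^2&\le|B|^2-|B(\nu,\nu)|^2+|A|^2,\\
|\vec H_S|^2&=|\vec H-B(\nu,\nu)|^2+(\psi_\nu-h)^2 .
\end{align*}
Applying $\frac1{j+1}|x-y|^2\le\frac1j|x|^2+|y|^2$ to both terms of $|\vec H_S|^2$ gives
\[
|B_S|^2+\frac1{j+1}|\vec H_S|^2\le|B|^2+\frac1j|\vec H|^2+|A|^2+h^2+\frac1j\psi_\nu^2 .
\]
Multiply this by $a$ and insert it in \eqref{eq:descent}. The theorem follows.
\end{proof}

The range \eqref{eq:range} enters only through the next lemma. By \eqref{eq:range}, we can choose $a\in(0,1)$ so close to $1$ that
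\begin{equation}\label{eq:a}
\frac{1+a}{d}+\frac{a}{m+1-a}\ge1 .
\end{equation}

\begin{lemma}\label{lem:bottom}
If $g$ has $C_m\ge0$ and \eqref{eq:a} holds, then $Q_a^g(\Sigma,1)\le0$ for every closed $d$-dimensional submanifold $\Sigma\subset N$.
\end{lemma}

\begin{proof}
The Gauss equation and \eqref{eq:Cm} give $R_\Sigma-R\le|\vec H|^2-|B|^2$. Also $|B|^2\ge|\vec H|^2/d$. So the integrand is at most $\big(1-\frac{1+a}d-\frac a{m+1-a}\big)|\vec H|^2\le0$.
\end{proof}

\section{Splitting theorem}\label{sec:splitting}

Fix a smooth compactly supported one-form $\theta$ on $N$, and let
\[
g_t=g+t\,\theta\otimes\theta,\qquad 0\le t\le1 .
\]
In the next three statements, a subscript $t$ refers to $g_t$ and unmarked quantities refer to $g$. We identify vectors and covectors by $g$. Constants, including those in $O(\cdot)$, never depend on $t$, on the submanifold or on the test function.

\begin{lemma}\label{lem:variation}
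Let $Y\subset N$ be a submanifold, possibly $N$ itself. Let $\theta_Y$ be the restriction of $\theta$, and put $J_t=d\mu_t/d\mu=(1+t|\theta_Y|^2)^{1/2}$ on $Y$. Then
\begin{equation}\label{eq:B}
|B_t|_t=|B|+O(t)(1+|B|),\qquad|\vec H_t|_t=|\vec H|+O(t)(1+|B|),
\end{equation}
and
\begin{multline}\label{eq:R}
(R_{Y,t}-R)J_t=R_Y-R+t\Div_YZ\\
+\frac t2\Big((R_Y-R)|\theta_Y|^2-2\Ric_Y(\theta_Y,\theta_Y)\Big)+O(t^2)(1+|B|^2),
\end{multline}
where $Z$ is a tangent vector field with $|Z|\le C(1+|B|)$. The field $Z$ and the error terms vanish outside $\supp\theta$.
\end{lemma}

\begin{proof}
For $v,w\in T_pY$, the vector $B_t(v,w)$ is the $g_t$-normal part of $B(v,w)+(\nabla^t-\nabla)(v,w)$. Thus $B_t$ is an affine function of $B$ whose coefficients are smooth in $(t,T_pY)$. The Grassmann bundle over $\supp\theta$ is compact, so \eqref{eq:B} follows.

By the Gauss equation for $g_t$, the left side of \eqref{eq:R} is a polynomial of degree at most two in $B$, again with coefficients smooth in $(t,T_pY)$. Its second $t$-derivative is therefore $O(1+|B|^2)$. Its first derivative at $t=0$ comes from the usual variation formula \cite[Theorem 1.174]{Besse}:
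\[
\partial_tR_{Y,t}\big|_{t=0}=\Div_YZ-\Ric_Y(\theta_Y,\theta_Y),\qquad
Z=\Div_Y(\theta_Y\otimes\theta_Y)-\nabla^Y|\theta_Y|^2 .
\]
This proves \eqref{eq:R}. Finally, $|\nabla^Y\theta_Y|\le|\nabla\theta|+|\theta||B|$ gives the bound on $Z$.
\end{proof}

On $N$, a negative Ricci direction produces a gain of order $t$.

\begin{lemma}\label{lem:gain}
Suppose that $\int_N\Ric(\theta,\theta)<0$. Let $K$ be a compact connected smooth domain with $\supp\theta\subset\Int K$, and let $0<b<1$. Then there is $\delta>0$ such that $Q_b^{g_t}(N)\ge2\delta t\,\mathbf 1_K$ for all small $t>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:R} with $Y=N$, we have $(R_t-R)J_t=tq+O(t^2)\mathbf 1_K$, where $q=\Div Z-\Ric(\theta,\theta)$. The mean of $q$ over $K$ is positive; call it $4\delta$. Solve $\Delta v=q-4\delta$ on $K$ with Neumann boundary condition. For small $t$ we have $|\nabla\phi|_t^2J_t\ge\frac12|\nabla\phi|^2$, and so
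\begin{align*}
Q_b^{g_t}(N,\phi)&\ge\int_K\Big[2(1-b)|\nabla\phi|^2-2t\phi\langle\nabla v,\nabla\phi\rangle+(4\delta t-Ct^2)\phi^2\Big]d\mu\\
&\ge(4\delta t-C't^2)\int_K\phi^2\,d\mu\ \ge\ 2\delta t\int_K\phi^2\,d\mu_t .\qedhere
\end{align*}
\end{proof}

In dimension $d+1$, undoing the deformation costs only $O(t^2)$.

\begin{proposition}\label{prop:return}
Suppose that $g$ has $C_m\ge0$, and let $0<a<b<1$. There are $t_0,C_0>0$ such that
\[
Q_b^{g_t}(Y,\phi)\le Q_a^g(Y,\phi)+C_0t^2\int_{Y\cap\supp\theta}\phi^2\,d\mu
\]
for all $0\le t\le t_0$, all closed $(d+1)$-dimensional submanifolds $Y\subset N$, and all $\phi\in C^\infty(Y)$.
\end{proposition}

\begin{proof}
Let $e\in T_pY$ be a unit vector, and let $W$ be its orthogonal complement in $T_pY$. This is a $d$-plane, and $R_Y-2\Ric_Y(e,e)$ is the sum of the sectional curvatures of $Y$ over ordered pairs in an orthonormal basis of $W$. By the Gauss equation and \eqref{eq:Cm},
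\[
R_Y-2\Ric_Y(e,e)\le\sigma(W)+C|B|^2\le R+C|B|^2 .
\]
Taking $e$ parallel to $\theta_Y$, we deduce from \eqref{eq:R} that
\[
(R_{Y,t}-R)J_t\le R_Y-R+t\Div_YZ+Ct|B|^2+Ct^2 .
\]
The other terms of $Q$ are controlled by \eqref{eq:B} and $1\le J_t\le1+Ct$:
\begin{gather*}
|\nabla\phi|_t^2J_t\le(1+Ct)|\nabla\phi|^2,\\
|B_t|_t^2J_t\ge|B|^2-Ct|B|(1+|B|),\qquad
|\vec H_t|_t^2J_t\ge|\vec H|^2-Ct|B|(1+|B|).
\end{gather*}
All the errors vanish outside $\supp\theta$. Put $\mathcal E=(|\nabla\phi|^2+|B|^2\phi^2)^{1/2}$. Integrating $\Div_YZ$ by parts and using $|Z|\le C(1+|B|)$, we obtain
\[
Q_b^{g_t}(Y,\phi)-Q_b^g(Y,\phi)\le C\int_{Y\cap\supp\theta}\big(t\mathcal E^2+t|\phi|\mathcal E+t^2\phi^2\big)\,d\mu .
\]
On the other hand, $Y$ has codimension $m-1$, so the definition of $Q$ gives
\[
Q_a^g(Y,\phi)-Q_b^g(Y,\phi)\ge c\int_Y\mathcal E^2\,d\mu,\qquad c=\frac{b-a}m .
\]
Choose $t_0$ with $Ct_0\le c/2$, and use $Ct|\phi|\mathcal E\le\frac c2\mathcal E^2+\frac{C^2}{2c}t^2\phi^2$.
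\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau:N\to\RR$ be the last component of $f$. It is proper and surjective. Let $\alpha_1,\dots,\alpha_{m-1}$ and $\omega$ be the pullbacks by $f$ of the unit-volume forms of the circle factors and of $M$. Define closed $(n-k)$-forms
\[
\eta_k=\alpha_k\wedge\dots\wedge\alpha_{m-1}\wedge\omega\quad(1\le k\le m-1),\qquad\eta_m=\omega .
\]
Fix a regular value $s_0\in(-1,1)$ of $\tau$. Then
\begin{equation}\label{eq:degree}
\int_{\{\tau=s_0\}}\eta_1=\pm\deg f\ne0 .
\end{equation}

We first show that $\Ric\ge0$. For $m=1$ this is the hypothesis. So let $m\ge2$, and suppose that $\Ric$ has a negative direction. Choose $\theta$ with $\int_N\Ric(\theta,\theta)<0$. Fix $a$ as in \eqref{eq:a} and $b\in(a,1)$. Let $\beta:N\to[0,1]$ be smooth, compactly supported, and equal to $1$ on $\supp\theta\cup\{|\tau|\le1\}$. Let $K$ be a compact connected smooth domain with $\supp\beta\subset\Int K$. By Lemma~\ref{lem:gain}, we can fix $t\in(0,t_0]$ such that
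\begin{equation}\label{eq:t}
Q_b^{g_t}(N)\ge2\delta t\beta\qquad\text{and}\qquad C_0t\le\delta .
\end{equation}

\medskip
\noindent\textbf{Claim 1:} There are a closed connected oriented hypersurface $\Sigma_1\subset N$ and a constant $\lambda>0$ such that $\int_{\Sigma_1}\eta_1\ne0$ and $Q_b^{g_t}(\Sigma_1)\ge\delta t\beta+\lambda$.
\smallskip

We work in the metric $g_t$. By completeness, there is a smooth proper function $\rho\ge0$ with $|\nabla\rho|\le1$. Let $\chi$ be a smooth function equal to $\pm1$ on $\{\pm\tau\ge1\}$. For a regular value $L>\max_K\rho$, let $V$ be the component of $\{\rho\le L\}$ containing $K$, and put
\[
h=\frac4{1-b}\cdot\frac{\chi}{L-\rho}\qquad\text{on }\Int V .
\]
Where $|\tau|\ge1$, we have $h\ne0$ and $2|\nabla h|\le\frac{1-b}2h^2$. On the compact set $\{|\tau|\le1\}$, we have $\beta=1$, and $2|\nabla h|<\delta t$ once $L$ is large. For such an $L$,
\begin{equation}\label{eq:h}
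\delta t\beta+(1-b)h^2-2|\nabla h|>0\qquad\text{on }\Int V .
\end{equation}

The function $h$ tends to $\pm\infty$ at $\partial_\pm V=\partial V\cap\{\pm\tau>1\}$. Both sets are nonempty, since $\{\tau=s_0\}$ does not bound, by \eqref{eq:degree}. Apply (B) with $\Omega_0=V\cap\{\tau>s_0\}$ and with the weight that Theorem~\ref{thm:recursion} provides for $F=2\delta t\beta$. The resulting hypersurface is homologous to $\{\tau=s_0\}$, so one of its components $\Sigma_1$ has $\int_{\Sigma_1}\eta_1\ne0$. Theorem~\ref{thm:recursion} gives the claim, with $\lambda$ the minimum over $\Sigma_1$ of the left side of \eqref{eq:h}.

\medskip
\noindent\textbf{Claim 2:} Let $1\le k\le m-1$, and let $\Sigma_k\subset N$ be a closed connected oriented submanifold of codimension $k$ with $\int_{\Sigma_k}\eta_k\ne0$. Suppose that $Q_c^{\bar g}(\Sigma_k)\ge F$ for some metric $\bar g$, some $c\in(0,1)$ and some smooth $F$. Then $\Sigma_k$ contains a closed connected oriented hypersurface $\Sigma_{k+1}$ with $\int_{\Sigma_{k+1}}\eta_{k+1}\ne0$ and $Q_c^{\bar g}(\Sigma_{k+1})\ge F$.
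\smallskip

The Poincar\'e dual of $[\alpha_k]$ in $\Sigma_k$ is an integral class on which $\eta_{k+1}$ has integral $\pm\int_{\Sigma_k}\eta_k\neq0$. Apply (A) to this class, with the weight from Theorem~\ref{thm:recursion}, and keep a component on which $\eta_{k+1}$ has nonzero integral. Theorem~\ref{thm:recursion} with $h=0$ gives the claim.

\medskip
Start from $\Sigma_1$ and apply Claim 2 a total of $m-2$ times, with $(\bar g,c)=(g_t,b)$. We reach a $(d+1)$-dimensional slice $\Sigma_{m-1}$ with $Q_b^{g_t}(\Sigma_{m-1})\ge\delta t\beta+\lambda$. Since $d\mu_t\ge d\mu$, Proposition~\ref{prop:return} and \eqref{eq:t} give
\[
Q_a^g(\Sigma_{m-1})\ge(\delta t-C_0t^2)\beta+\lambda\ge\lambda .
\]
Apply Claim 2 once more, now with $(\bar g,c)=(g,a)$. We obtain a closed $d$-dimensional slice $\Sigma_m$ with $Q_a^g(\Sigma_m,1)\ge\lambda|\Sigma_m|>0$. This contradicts Lemma~\ref{lem:bottom}. Hence $\Ric\ge0$.

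\medskip
The rest is classical. Since $\tau$ is proper and surjective, $N$ has at least two ends. By the Cheeger--Gromoll theorem \cite{CG}, a complete manifold with $\Ric\ge0$ and at least two ends is a Riemannian product $X\times\RR$ with $X$ closed. The class $[X]$ generates $H_{n-1}(N;\ZZ)$, so $\int_X\eta_1\ne0$ by \eqref{eq:degree}. Thus the classes $[\alpha_i]$ are linearly independent on $X$. By Bochner's theorem, their harmonic representatives $\bar\alpha_i$ are parallel. These forms have integral periods, so they define a submersion $\pi:X\to\RR^{m-1}/\ZZ^{m-1}$.

Let $U_1,\dots,U_{m-1}$ be the parallel fields orthogonal to the fibers of $\pi$ with $\bar\alpha_i(U_l)=\delta_{il}$. They generate an isometric action $\Phi$ of $\RR^{m-1}$ with $\pi\circ\Phi_s=\pi+s$. Let $E$ be a component of $\pi^{-1}(0)$, and give $\RR^{m-1}$ the constant metric $\langle U_i,U_l\rangle$. The map
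\[
E\times\RR^{m-1}\to X,\qquad(x,s)\mapsto\Phi_s(x),
\]
is a local isometry from a complete manifold, hence a covering. In particular, $\Ric_E\ge0$. The group $\ZZ^{m-1}$ permutes the finitely many components of $\pi^{-1}(0)$, so the stabilizer $\Lambda$ of $E$ is a lattice. Two points of $E\times\RR^{m-1}$ have the same image exactly when they are related by $(x,s)\mapsto(\Phi_{-z}(x),s+z)$ for some $z\in\Lambda$. Therefore $X=(E\times\RR^{m-1})/\Lambda$.
\end{proof}

\section{Construction of examples}\label{sec:examples}

The metric below is the one used by Chen--Hong \cite{CH}, following Xu \cite{Xu}, in the borderline case $(m-1)(d-2)=2$. It works in all cases, and only coordinate planes have to be checked.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Put $\ell=m-1$, so that $\ell\ge1$, $d\ge3$ and $d-2\ge2/\ell$. Consider the complete metric
\[
g=dr^2+\varepsilon^2e^{-r^2}g_{\Sph^d}+e^{2r^2/\ell}g_{\TT^\ell}.
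\]
Take an orthonormal frame $e_1,\dots,e_n$ adapted to the three factors. The curvature operator is diagonal in the basis $e_i\wedge e_j$. Writing $S$ and $T$ for sphere and torus directions, its eigenvalues are
\begin{gather*}
\sec(S,S)=\varepsilon^{-2}e^{r^2}-r^2,\qquad
\sec(S,T)=\frac{2r^2}\ell,\qquad
\sec(T,T)=-\frac{4r^2}{\ell^2},\\
\sec(\partial_r,S)=1-r^2,\qquad
\sec(\partial_r,T)=-\frac2\ell-\frac{4r^2}{\ell^2}.
\end{gather*}
Let $W$ be a $d$-plane with unit $d$-vector $\sum_Ic_Ie_I$. The projection of $e_i\wedge e_j$ to $\bigwedge^2W$ has squared length $\sum_{I\ni i,j}c_I^2$. Hence $\sigma(W)=\sum_Ic_I^2\,\sigma(e_I)$, and it suffices to bound $C_m$ on coordinate $m$-planes.

On the plane spanned by $\partial_r$ and the torus directions,
\begin{align*}
C_m&=d(1-r^2)-2-\frac{4r^2}\ell+2dr^2-\frac{2(\ell-1)r^2}\ell\\
&=(d-2)+\Big(d-2-\frac2\ell\Big)r^2\ge1 .
\end{align*}
Every other coordinate $m$-plane contains a sphere direction. For such a plane the sum defining $C_m$ includes a term $\sec(S,S)$, so
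\[
C_m\ge\varepsilon^{-2}e^{r^2}-C(n)(1+r^2)\ge1
\]
when $\varepsilon$ is small.
\end{proof}

\end{document}
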